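\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\il}{\int_0^\ell}
\newcommand{\play}{\mathfrak{p}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A short existence proof for the temperature-dependent piezoelectric rod}
\author{Claude}
\date{Autonomous unpublished manuscript}
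\maketitle

\begin{abstract}
Krej\v{c}\'{\i} and Monteiro studied the global solvability of a system describing a vibrating piezoelectric rod whose Preisach hysteresis depends on temperature. We give a short proof of their existence theorem. The solution comes from one application of Schauder's theorem to two linear equations with constant coefficients, and one sublinear inequality shows that it is global. The required inversion of the Preisach operator is proved directly, by Gronwall's lemma in the memory variable. We also identify a compatibility condition which is missing from the original statement, and prove that it is necessary.
\end{abstract}

\noindent
2020 AMS Classification: 74F15, 74F05, 47J40, 35Q74

\section*{Introduction}

A piezoelectric element in an actuator or an energy harvester runs through a hysteresis loop in every loading cycle. The dissipated energy heats the element, and the heat alters the loops. A model of this feedback should obey the laws of thermodynamics, and its solutions should not break down in finite time.

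Davino, Krej\v{c}\'{\i}, and Visone \cite{dkv} described magnetostriction by a Preisach operator and its potential, and Kaltenbacher and Krej\v{c}\'{\i} \cite{kk} carried this approach over to isothermal piezoelectricity. Krej\v{c}\'{\i} and Monteiro \cite{km} let the Preisach density depend on temperature. Their main result, \cite[Theorem~2.3]{km}, gives global regular solutions for a rod with large initial data. We know of no other proof of it. The more recent papers \cite{clw,fkm} on heating in piezoelectric bodies concern Kelvin--Voigt materials without hysteresis.

In \cite{km}, the system is truncated, regularized by a term $\frac1m\theta_{tt}$, and discretized by Galerkin's method. After a first series of estimates and a limit passage, the truncation is removed by a second series, which uses interpolation in both space and time. The argument relies on an inversion theorem for Preisach operators. That theorem extends results of \cite{bv,kk} and is the subject of the separate paper \cite{km1}, where it is proved by discretizing time and memory.

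Here, the proof is shortened in three places.
\begin{itemize}
\item We truncate the output of a fixed point mapping and leave the equations unchanged. The mapping is built from two linear problems, and its continuity can be read off from the conservation form of the energy balance. No sequence of approximate nonlinear problems is needed.
\item We interpolate the strain rate against the kinetic energy. The higher order estimate then reduces to $Y\le CY^{3/4}Y^{1/5}$.
\item We invert the Preisach operator without any discretization, by Gronwall's lemma with respect to the threshold of the play operator.
\end{itemize}
Only textbook results are used without proof. The pointwise computations in Section~\ref{pde} follow \cite{km}, and so does the choice of test functions. Passing from energy conservation to higher estimates by interpolation is classical in one-dimensional thermomechanics, see \cite{dh,sz} and, with hysteresis, \cite{ks}. The sign property behind the inversion, and the exponential constant, were found in \cite{kk,km1} by induction over finitely many thresholds. The truncation of a compact mapping is borrowed from the usual proof of Schaefer's theorem, and the comparison with a constant coefficient operator from the theory of equations of Cordes type.

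The statement printed in \cite{km} needs two corrections. First, it omits a compatibility condition at the free end of the rod. We prove that the asserted solution exists if and only if this condition holds. Second, some bounds on the Preisach density are applied there in a stronger form than the printed one, and we state them accordingly. An example shows that a correction of this kind cannot be avoided.

Section~\ref{mod} recalls the model. Section~\ref{pde} contains the hypotheses, the pointwise estimates, and Theorem~\ref{t1}. The solution is constructed in Section~\ref{exi}, and the inversion result is proved in Section~\ref{inv}. Section~\ref{com}, which is not needed for existence, justifies the two corrections.

\section{The model}\label{mod}

Let $q\in W^{1,1}(0,T)$ and $r>0$. The \emph{play} $\xi_r=\play_r[q]\in W^{1,1}(0,T)$ starts from the point of $[q(0)-r,q(0)+r]$ nearest to $0$ and satisfies
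\[
|q-\xi_r|\le r,\qquad \dot\xi_r\,(q-\xi_r-z)\ge0\quad\text{a.\,e., for all } |z|\le r .
\]
We set $\xi_0=q$ and write $|\cdot|_{[0,t]}$ for the maximum norm on $[0,t]$. The following properties are standard, see \cite[Chapter~2]{bs} or \cite[Chapter~II]{k}. We have
\begin{equation}\label{p1}
\dot\xi_r\in\{0,\dot q\},\qquad (q-\xi_r)\,\dot\xi_r=r|\dot\xi_r|\qquad\text{a.\,e.}
\end{equation}
The play extends to $C[0,T]$, and
\begin{equation}\label{p2}
\big|\play_r[q]-\play_s[\hat q]\big|_{[0,t]}\le|q-\hat q|_{[0,t]}+|r-s|,\qquad |\xi_r|_{[0,t]}\le|q|_{[0,t]} .
\end{equation}
On any time interval, $\xi_r$ is constant if $q$ is constant, and
\begin{equation}\label{p3}
\xi_r \text{ is nonincreasing if } \xi_r>q-r,\qquad \xi_r \text{ is nondecreasing if } \xi_r<q+r .
\end{equation}

The inputs of the model of \cite{km} are the strain $\eps$ and the temperature $\theta$. The material is described by constants $\rho,\gamma,\nu,c,\kappa,\mu>0$, $\beta\ge0$, $e\in\R$, functions $f(\eps)$ and $\alpha(\eps)$, a heat capacity $C_V(\theta)$, and a Preisach density $\psi(\theta,r,v)\ge0$. With the abbreviation
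\[
\br{\chi}=\int_0^\infty\!\!\int_0^{\xi_r}\chi\dd v\dd r ,
\]
the polarization, the hysteresis potential, the hysteretic part of the entropy, and the dissipation rate are
\begin{gather*}
P=\br{\psi},\qquad V=\br{v\psi}\ge0,\qquad S=f(\eps)Z\quad\text{with}\quad Z=\br{(q-v)\psi_\theta},\\
\DD=f(\eps)\int_0^\infty r|\dot\xi_r|\,\psi(\theta,r,\xi_r)\dd r\ge0 .
\end{gather*}
After the electric field has been eliminated by the Gauss law, the input $q$ of the plays is given implicitly by
\begin{equation}\label{q}
q+A(\eps)P=B(\eps),\qquad A(\eps)=\frac{1+\kappa\alpha(\eps)}{\kappa f(\eps)},\quad B(\eps)=-\frac{e\eps}{\kappa f(\eps)} .
\end{equation}
The stress without its viscous part, and the internal energy without its couple stress part, are
\begin{align*}
\Sigma&=c\eps+\frac e\kappa(e\eps+P)+f'(\eps)V+\frac12\alpha'(\eps)P^2-\beta\theta,\\
U&=\int_0^\theta C_V(z)\dd z+\theta S+W,\qquad
W=\frac c2\eps^2+\frac{(e\eps+P)^2}{2\kappa}+f(\eps)V+\frac12\alpha(\eps)P^2 .
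\end{align*}

\section{The PDE problem and the main result}\label{pde}

Put $Q_\tau=(0,\ell)\times(0,\tau)$ and $H=\{w\in W^{2,2}(0,\ell):w(0)=0\}$. We look for a displacement $u:[0,T]\to H$ and a temperature $\theta$ such that, with $\eps=u_x$ and for a.\,e.\ $t$,
\begin{gather}
\il\big(\rho u_{tt}w+\gamma u_{xx}w_{xx}+(\nu u_{xt}+\Sigma)w_x\big)\dd x=0\qquad\forall w\in H,\label{e1}\\
C_V(\theta)\theta_t+\theta S_t-\mu\theta_{xx}=\nu\eps_t^2-\beta\theta\eps_t+\DD,\qquad \theta_x(0,t)=\theta_x(\ell,t)=0,\label{e2}\\
u(\cdot,0)=u^0,\qquad u_t(\cdot,0)=u^1,\qquad\theta(\cdot,0)=\theta^0 .\label{ini}
\end{gather}
This is the system \cite[(2.1)--(2.2)]{km}, with the second equation in strong form. The subscript $t$ always denotes the full time derivative.

\begin{hypothesis}\label{h1}
The non-hysteretic data have the following properties.
\begin{itemize}
\item[\rm(i)] $f,f',\alpha,\alpha'$ are Lipschitz continuous, $0<f_0\le f\le f_1$, $\alpha$ is bounded, and $1+\kappa\alpha\ge0$. We put $A^*=\sup A$.
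\item[\rm(ii)] $C_V$ is continuous on $\R$, and $C_V(\theta)\ge c_0(1+(\theta^+)^{1/3})$ with $c_0>0$.
\item[\rm(iii)] $u^0\in H\cap W^{4,2}(0,\ell)$, $u^0_{xx}(0)=u^0_{xx}(\ell)=0$, $u^1\in H$, and $0\le\theta^0\in W^{1,2}(0,\ell)$.
\end{itemize}
\end{hypothesis}

\begin{hypothesis}\label{h2}
The density $\psi\ge0$ is measurable, even in $v$, and of class $C^2$ in $\theta$, with $\psi_\theta=0$ for $\theta\le0$. Let $\iint$ denote integration over $r,v>0$, and $\sup_v$ the essential supremum. There are $\Psi_0,\delta>0$ such that for all $\theta\ge0$ and all bounded measurable $K=K(r)\ge0$,
\begin{itemize}
\item[\rm(i)] $\int_0^\infty(1+r)\sup_v\psi\dd r\le\Psi_0$ and $\iint\psi\le\Psi_0$;
\item[\rm(ii)] $\theta\iint|\psi_\theta|\le\Psi_0$, \ $(1+\theta)\int_0^\infty(1+r)\sup_v|\psi_\theta|\dd r\le\Psi_0$, and $\iint|\psi_\theta|\le\delta/f_1$;
\item[\rm(iii)] $(1+\theta)\iint r|\psi_{\theta\theta}|\le\delta/f_1$ and $(1+\theta)\big|\int_0^\infty\!\int_0^{K}(K-v)\psi_{\theta\theta}\dd v\dd r\big|\le\delta/f_1$;
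\item[\rm(iv)] $(2+3A^*\Psi_0)\delta\le c_0/2$.
\end{itemize}
\end{hypothesis}

These eight inequalities come from items (iii), (iv), (vii), (viii), (x)--(xiii) of \cite[Hypothesis~2.2]{km}, with the understanding that $v$ and $K$ may depend on $r$, and that the modulus in (xi) stands under the integral. The proof in \cite{km} calls for this reading. Its estimates (2.12)--(2.19) take $v=\xi_r$, $K=|\xi_r|$, and the modulus inside, and its Hypothesis~4.1 requires an integrable bound for $\sup_v\psi$. The model densities \cite[(2.7)]{km} are covered, under the same kind of smallness condition as there. Items (v), (vi), (ix), and the bound on $\eps f'(\eps)$ assumed in \cite{km}, will not be needed.

Consider two states $(\theta,q,\xi_r)$ and $(\hat\theta,\hat q,\hat\xi_r)$ with $|\xi_r-\hat\xi_r|\le d$ for all $r\ge0$. Changing first $\xi_r$, then $q$, and then $\theta$, we find
\begin{align}
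|P-\hat P|&\le\Psi_0d+\frac{\delta}{f_1}|\theta-\hat\theta|,\label{iP}\\
|Z-\hat Z|&\le d\int_0^\infty(r+d)\sup_v|\psi_\theta|\dd r+d\iint|\psi_\theta|
+\frac{2\delta}{f_1}\Big|\log\frac{1+\theta^+}{1+\hat\theta^+}\Big| ,\label{iZ}
\end{align}
where $\psi_\theta$ is evaluated at $\theta$. For the last term, write the $\theta$-derivative of $Z$ as $\br{(q-\xi_r)\psi_{\theta\theta}}+\br{(\xi_r-v)\psi_{\theta\theta}}$ and use Hypothesis~\ref{h2}\,(iii) with $K=|\xi_r|$.\footnote{Fubini's theorem applies here. Setting $K=0$ wherever the inner integral in (iii) has a given sign shows that this inner integral is bounded in $L^1(0,\infty)$ uniformly in $\theta$.} The potential $V$ satisfies \eqref{iP} with the additional factor $\sup_r(|\xi_r|+|\hat\xi_r|)$ on the right.

Proposition~\ref{inver} below shows that \eqref{q} has a unique solution $q$. It also shows that the mappings $(\eps,\theta)\mapsto q,P,V,S,\Sigma,U$ are causal, are Lipschitz continuous on bounded subsets of $C[0,T]^2$, and preserve absolute continuity. Applied for each $x$, they are therefore continuous from $C(\overline Q_T)^2$ to $C(\overline Q_T)$. Moreover, $\Sigma^0=\Sigma(\cdot,0)$ is a locally Lipschitz function of $(u^0_x,\theta^0)$, so that the initial stress
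\[
\sigma^0=\nu u^1_x+\Sigma^0
\]
is determined by the data and lies in $W^{1,2}(0,\ell)$.

From now on, $C$ denotes constants that depend only on the data and $T$. Any further dependence is shown by a subscript.

\begin{lemma}\label{point}
Let $\eps,\theta\in W^{1,1}(0,\tau)$ and $|\eps|\le L$. Then, almost everywhere,
\begin{gather}
|\theta S|\le C(1+L),\qquad|\Sigma+\beta\theta|\le C_L,\label{a0}\\
U_t=C_V(\theta)\theta_t+\theta S_t-\DD+(\Sigma+\beta\theta)\eps_t,\label{a1}\\
|\Sigma_t|\le C_L(|\eps_t|+|\theta_t|),\label{a2}\\
|\theta S_t|+\DD\le\frac{c_0}{2}|\theta_t|+C_L|\eps_t| .\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
Since $|P|\le\Psi_0$, we get $|q|,|\xi_r|\le C(1+L)$ from \eqref{q} and \eqref{p2}. Thus $|v|\le C(1+L)$ in all brackets $\br{\cdot}$, and \eqref{a0} follows. The chain rule\footnote{For $\psi$ merely measurable in $v$, mollify in $v$ and recall that $\dot\xi_r=0$ a.\,e.\ on the preimage of a null set under $\xi_r$.} gives
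\[
P_t=\br{\psi_\theta}\theta_t+\int_0^\infty\psi(\theta,r,\xi_r)\dot\xi_r\dd r,\qquad
V_t=\br{v\psi_\theta}\theta_t+\int_0^\infty\xi_r\psi(\theta,r,\xi_r)\dot\xi_r\dd r .
\]
Equation \eqref{q} says that $(e\eps+P)/\kappa+\alpha P=-fq$. Hence, by \eqref{p1},
\[
W_t-(\Sigma+\beta\theta)\eps_t=-f\,(qP_t-V_t)=-S\theta_t-\DD ,
\]
which is \eqref{a1}. Again by \eqref{p1}, the last term of $P_t$ lies between $0$ and $\Psi_0q_t$. As $A\ge0$, differentiation of \eqref{q} yields
\begin{equation}\label{qt}
|q_t|\le C_L|\eps_t|+\frac{A^*\delta}{f_1}|\theta_t| .
\end{equation}
Together with $|P_t|+|V_t|\le C_L(|q_t|+|\theta_t|)$, this proves \eqref{a2}. Finally, apply \eqref{iZ} at the times $t$ and $t+h$ with $d=\int_t^{t+h}|q_t|$, divide by $h$, and let $h\to0$. We obtain $|\theta Z_t|\le2\Psi_0|q_t|+2\delta|\theta_t|/f_1$. Since $\DD\le f_1\Psi_0|q_t|$,
\[
|\theta S_t|+\DD\le C_L|\eps_t|+3f_1\Psi_0|q_t|+2\delta|\theta_t| ,
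\]
and \eqref{a3} follows from \eqref{qt} and Hypothesis~\ref{h2}\,(iv).
\end{proof}

\begin{theorem}\label{t1}
Assume Hypotheses \ref{h1} and \ref{h2}, and let $T>0$. Problem \eqref{e1}--\eqref{ini} has a solution with $\theta\ge0$ and
\begin{equation}\label{reg}
u_{xxt},\theta_x\in L^\infty(0,T;L^2(0,\ell)),\qquad u_{xtt},\theta_t,\theta_{xx}\in L^2(Q_T)
\end{equation}
if and only if the initial data satisfy the boundary condition at the free end,
\begin{equation}\label{comp}
\gamma u^0_{xxx}(\ell)=\sigma^0(\ell).
\end{equation}
\end{theorem}

\section{Proof of existence}\label{exi}

Assume \eqref{comp}; its necessity is shown in Section~\ref{nec}. We write $|\cdot|_p$ for the norm in $L^p(0,\ell)$ and $\|\cdot\|_p$ for the norm in $L^p(Q_\tau)$, and we use the space
\[
X_\tau=W^{1,2}(0,\tau;L^2(0,\ell))\cap L^\infty(0,\tau;W^{1,2}(0,\ell)),\qquad
\|z\|_{X_\tau}=\|z_t\|_2+\sup_{t\le\tau}|z(t)|_{W^{1,2}} .
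\]
It is compactly embedded in $C(\overline Q_\tau)$, see \cite[Corollary~4]{si}.

\subsection{Two linear problems}\label{lin}

For $M>0$ and $F\in L^2(Q_T)$, the problem
\begin{equation}\label{heat}
M\tilde\theta_t-\mu\tilde\theta_{xx}=F,\qquad\tilde\theta_x(0,t)=\tilde\theta_x(\ell,t)=0,\qquad\tilde\theta(\cdot,0)=\theta^0
\end{equation}
has a unique solution $\tilde\theta\in X_T$ with $\tilde\theta_{xx}\in L^2(Q_T)$, given by a cosine series. Testing by $\tilde\theta_t$ shows that
\begin{equation}\label{l1}
\|\tilde\theta_t\|_2\le\frac1M\|F\|_2+C_M,\qquad\|\tilde\theta\|_{X_T}\le C_M(1+\|F\|_2).
\end{equation}

Next, let $\Sigma\in W^{1,2}(0,T;L^2(0,\ell))$ be a \emph{given} function with $\Sigma(\cdot,0)=\Sigma^0$. Then \eqref{e1} has a unique solution with initial data $u^0,u^1$ and $u_{xt}\in X_T$, and
\begin{equation}\label{l2}
\|u_{xt}\|_{X_\tau}\le C\big(1+\|\Sigma_t\|_{L^2(Q_\tau)}\big)\qquad\text{for all }\tau\in(0,T].
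\end{equation}
Indeed, put $u^2=(\sigma^0_x-\gamma u^0_{xxxx})/\rho\in L^2(0,\ell)$. Integration by parts gives
\begin{equation}\label{zero}
\il\big(\rho u^2w+\gamma u^0_{xx}w_{xx}+\sigma^0w_x\big)\dd x=(\sigma^0-\gamma u^0_{xxx})(\ell)\,w(\ell)\qquad\forall w\in H,
\end{equation}
and the right-hand side vanishes by \eqref{comp}. It thus suffices to solve the time derivative of \eqref{e1} for $y=u_t$, with $y(0)=u^1\in H$ and $y_t(0)=u^2$. This is a linear damped equation of second order. The standard energy method with test function $y_t$ (see \cite[Chapter~XVIII, \S5]{dl}) provides a solution such that
\[
\rho|y_t(t)|_2^2+\gamma|y_{xx}(t)|_2^2+\nu\int_0^t|y_{xt}|_2^2\dd s\le\rho|u^2|_2^2+\gamma|u^1_{xx}|_2^2+\frac1\nu\int_0^t|\Sigma_t|_2^2\dd s ,
\]
whence \eqref{l2}. For uniqueness, test the equation for the difference of two solutions by the time derivative of that difference.

\subsection{A fixed point}\label{fix}

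Fix $R>|u^1_x|_\infty+|\theta^0|_\infty$. Let $K_R(z)=\max\{-R,\min\{z,R\}\}$ and $M=\max_{|z|\le R}C_V(z)$. For a number $N>0$ to be chosen, the set
\[
\KK=\big\{(\eta,\theta)\in C(\overline Q_T)^2:\ |\eta|\le R,\ |\theta|\le R,\ \theta(\cdot,0)=\theta^0,\ \|\theta_t\|_{L^2(Q_T)}\le N\big\}
\]
is nonempty, convex, and closed. Given $(\eta,\theta)\in\KK$, put $\eps=u^0_x+\int_0^t\eta\dd s$, evaluate $\Sigma,U,S,\DD$ at $(\eps,\theta)$, and define
\begin{align}
F&=(M\theta-U)_t+(\nu\eta+\Sigma)\eta\label{F1}\\
&=(M-C_V(\theta))\theta_t-\theta S_t+\DD+\nu\eta^2-\beta\theta\eta .\label{F2}
\end{align}
The two expressions agree by \eqref{a1}. Let $u$ and $\tilde\theta$ solve the linear problems of Section~\ref{lin} with these $\Sigma$ and $F$, and set
\[
\Phi(\eta,\theta)=\big(K_R(u_{xt}),K_R(\tilde\theta)\big).
\]

We have $|\eps|\le C_R$ and $c_0\le C_V(\theta)\le M$. Hence \eqref{a2}, \eqref{a3}, and \eqref{F2} give
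\[
|\Sigma_t|\le C_R(1+|\theta_t|),\qquad|F|\le\Big(M-\frac{c_0}2\Big)|\theta_t|+C_R .
\]
By \eqref{l1}, $\|\tilde\theta_t\|_2\le(1-\frac{c_0}{2M})N+C_R$, and we fix $N$ so large that this is at most $N$. Truncation does not increase $|\tilde\theta_t|$, so $\Phi$ maps $\KK$ into itself. By \eqref{l1} and \eqref{l2}, the pairs $(u_{xt},\tilde\theta)$ are bounded in $X_T^2$, so $\Phi(\KK)$ is relatively compact.

If $(\eta_n,\theta_n)\to(\eta,\theta)$ in $\KK$, then $\Sigma_n\to\Sigma$ and $U_n\to U$ uniformly. Consequently $(\Sigma_n)_t\to\Sigma_t$ and, by \eqref{F1}, $F_n\to F$ in the sense of distributions. Both sequences are bounded in $L^2(Q_T)$, so they converge weakly there. The solution operators $\Sigma_t\mapsto u_{xt}$ and $F\mapsto\tilde\theta$ are affine and compact from $L^2(Q_T)$ to $C(\overline Q_T)$, and therefore turn weak convergence into uniform convergence. Thus $\Phi$ is continuous.

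By Schauder's theorem, $\Phi$ has a fixed point $(\eta,\theta)$. Let $\tau\le T$ be the largest time such that $|u_{xt}|\le R$ and $|\tilde\theta|\le R$ in $\overline Q_\tau$. By continuity and the choice of $R$, we have $\tau>0$. In $Q_\tau$ we have $\eta=u_{xt}$, $\eps=u_x$, and $\theta=\tilde\theta$, so the terms $M\theta_t$ in \eqref{heat} and \eqref{F2} cancel. By causality, $(u,\theta)$ solves the original problem \eqref{e1}--\eqref{ini} in $Q_\tau$, with the regularity \eqref{reg}. For the rest of this section we work in $Q_\tau$.

\subsection{Nonnegativity of the temperature}

Let $\theta^-=\max\{-\theta,0\}$ and $\Gamma=\int_0^{\theta^-}zC_V(-z)\dd z\ge\frac{c_0}2(\theta^-)^2$. We test \eqref{e2} by $-\theta^-$. Since $S=0$ on the open set $\{\theta<0\}$ and $\nu\eps_t^2+\DD\ge0$, we obtain
\[
\ddt\il\Gamma\dd x\le\beta R\il(\theta^-)^2\dd x\le C_R\il\Gamma\dd x .
\]
Initially $\Gamma=0$, so $\theta\ge0$ by Gronwall's lemma.

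\subsection{A bound independent of $R$}\label{apr}

Testing \eqref{e1} by $u_t$ gives
\begin{equation}\label{mech}
\frac12\ddt\big(\rho|u_t|_2^2+\gamma|\eps_x|_2^2\big)+\il(\nu\eps_t+\Sigma)\eps_t\dd x=0 .
\end{equation}
By \eqref{a1}, equation \eqref{e2} reads $U_t-\mu\theta_{xx}=(\nu\eps_t+\Sigma)\eps_t$. Hence the total energy $\il(\frac\rho2u_t^2+\frac\gamma2\eps_x^2+U)\dd x$ is constant. With $L=\|\eps\|_\infty$, Hypothesis~\ref{h1} and \eqref{a0} give $U\ge\frac34c_0\theta^{4/3}+\frac c2\eps^2-C(1+L)$, and so
\begin{equation}\label{ener}
|\theta(t)|_{4/3}^{4/3}+|u_t(t)|_2^2+|\eps(t)|_{W^{1,2}}^2\le C(1+L)\qquad\text{for } t\le\tau .
\end{equation}
In particular $L^2\le C(1+L)$, that is, $L\le C$. The constants in \eqref{ener} and in Lemma~\ref{point} are therefore independent of $R$ and $\tau$.

Put $Y=1+\|\theta\|_{X_\tau}+\|\eps_t\|_{X_\tau}<\infty$. We apply the Gagliardo--Nirenberg inequalities \cite{ni}
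\[
|z|_\infty\le C|z|_{4/3}^{2/5}\,|z|_{W^{1,2}}^{3/5},\qquad|z_x|_\infty\le C|z|_2^{1/4}\,|z|_{W^{2,2}}^{3/4}
\]
to $z=\theta(t)$ and $z=u_t(t)$, respectively. In view of \eqref{ener}, they give
\begin{equation}\label{sup}
\|\theta\|_\infty\le CY^{3/5},\qquad\|\eps_t\|_\infty\le CY^{3/4}.
\end{equation}
From \eqref{mech}, \eqref{a0}, and \eqref{ener} we get
\begin{equation}\label{two}
\|\eps_t\|_2\le C(1+\|\theta\|_2)\le C\big(1+\|\theta\|_\infty^{1/3}\big)\le CY^{1/5}.
\end{equation}
Now test \eqref{e2} by $\theta_t$. By \eqref{a3},
\[
\frac{c_0}2|\theta_t|_2^2+\frac\mu2\ddt|\theta_x|_2^2\le C\il(1+\theta+|\eps_t|)\,|\eps_t|\,|\theta_t|\dd x\le CY^{3/4}|\eps_t|_2\,|\theta_t|_2 ,
\]
so that $\|\theta\|_{X_\tau}\le C(1+Y^{3/4}\|\eps_t\|_2)$. Furthermore, $\|\eps_t\|_{X_\tau}\le C(1+\|\eps_t\|_2+\|\theta_t\|_2)$ by \eqref{l2} and \eqref{a2}. Using \eqref{two}, we arrive at
\[
Y\le CY^{3/4}Y^{1/5}=CY^{19/20}.
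\]
Thus $Y\le C$, and \eqref{sup} bounds $|u_{xt}|$ and $|\tilde\theta|$ in $\overline Q_\tau$ by a constant $C_*$ independent of $R$ and $\tau$. Choose $R>C_*$. Since $u_{xt}$ and $\tilde\theta$ are continuous in $\overline Q_T$, the maximality of $\tau$ forces $\tau=T$. This proves the existence part of Theorem~\ref{t1}.\qed

\section{Inversion of the Preisach operator}\label{inv}

This section uses only the properties of the play and the bounds \eqref{iP}--\eqref{iZ}.

\begin{proposition}\label{inver}
For all $\eps,\theta\in C[0,T]$, equation \eqref{q} has a unique solution $q\in C[0,T]$. Let $z$ be any of $q,P,V,S,\Sigma,U$. For two inputs $(\eps,\theta)$, $(\hat\eps,\hat\theta)$ bounded in modulus by $R$, we have
\begin{equation}\label{lip}
|z-\hat z|_{[0,t]}\le C_R\big(|\eps-\hat\eps|_{[0,t]}+|\theta-\hat\theta|_{[0,t]}\big)\qquad\text{for all }t\in[0,T].
\end{equation}
If $\eps$ and $\theta$ are absolutely continuous, then so is $z$.
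\end{proposition}

\begin{proof}
Fix $\eps,\theta$ bounded by $R$, and write $\|\cdot\|=|\cdot|_{[0,T]}$. For temperatures up to $R$,
\[
\psi\le m(r):=\sup_v\psi(0,r,v)+\int_0^R\sup_v|\psi_\theta(\vartheta,r,v)|\dd\vartheta,\qquad m\in L^1(0,\infty).
\]
By \eqref{p2}, the operator $\NN:q\mapsto A(\eps)P$ is Lipschitz continuous in $C[0,T]$ with constant $\Lambda=A^*\int_0^\infty m\dd r$. We claim that for all $q,\hat q\in C[0,T]$ and $\lambda\in[0,1]$,
\begin{equation}\label{key}
\|q-\hat q\|\le\mathrm{e}^\Lambda\Delta,\qquad\text{where }\ \Delta=\big\|q-\hat q+\lambda(\NN[q]-\NN[\hat q])\big\| .
\end{equation}

Put $d_r=\xi_r-\hat\xi_r$ and $\omega(r)=\|d_r\|$. By \eqref{p2}, $\omega$ is bounded and continuous on $[0,\infty)$. Fix $r>0$ with $\omega(r)>0$, and let $t$ be the first time at which $|d_r(t)|=\omega(r)$. By symmetry we may assume that $d_r(t)>0$. Then
\[
\xi_r(t)=q(t)-r\qquad\text{or}\qquad\hat\xi_r(t)=\hat q(t)+r .
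\]
Indeed, suppose that both equalities fail. If $t>0$, then $d_r$ is nonincreasing near $t$ by \eqref{p3}, contrary to the choice of $t$. If $t=0$, then $\xi_r(0)\le0\le\hat\xi_r(0)$, contrary to $d_r(0)>0$.

The functions $s\mapsto\xi_s(t)$ and $s\mapsto\hat\xi_s(t)$ are $1$-Lipschitz and start from $q(t)$ and $\hat q(t)$. So the first has slope $-1$ throughout $[0,r]$, or the second has slope $+1$ throughout $[0,r]$. In both cases $d_s(t)\ge d_r(t)=\omega(r)>0$ for $0\le s\le r$. These thresholds therefore contribute with a favorable sign, and at time $t$ we have
\[
\Delta\ge d_0+\lambda A(\eps)\int_0^\infty\!\!\int_{\hat\xi_s}^{\xi_s}\psi(\theta,s,v)\dd v\dd s\ge\omega(r)-A^*\int_r^\infty m(s)\,\omega(s)\dd s .
\]
The resulting bound for $\omega(r)$ is trivially true if $\omega(r)=0$. Gronwall's lemma, run backwards from $r=\infty$, gives $\omega(r)\le\mathrm{e}^\Lambda\Delta$. Letting $r\to0$, we obtain \eqref{key}.

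Uniqueness follows, and existence follows by continuation in $\lambda$. If $I+\lambda\NN$ is onto and $|\lambda'-\lambda|\Lambda\mathrm{e}^\Lambda<1$, then
\[
q\mapsto(I+\lambda\NN)^{-1}\big[w-(\lambda'-\lambda)\NN[q]\big]
\]
is a contraction for each $w\in C[0,T]$, so $I+\lambda'\NN$ is onto. Finitely many such steps lead from $\lambda=0$ to $\lambda=1$.

If $\hat q$ solves \eqref{q} for the input $(\hat\eps,\hat\theta)$, then by \eqref{iP} and $|P|\le\Psi_0$ it solves the equation for $(\eps,\theta)$ up to an error bounded by the right-hand side of \eqref{lip}. Hence \eqref{key}, applied on $[0,t]$, gives \eqref{lip} for $z=q$. The other cases follow from \eqref{p2}, \eqref{iP} and its analogue for $V$, and \eqref{iZ}.

Finally, let $(\hat\eps,\hat\theta)$ be the input $(\eps,\theta)$ frozen after a time $t_0$. By uniqueness, $\hat z$ is $z$ frozen after $t_0$. For absolutely continuous inputs, \eqref{lip} then gives $|z(t)-z(t_0)|\le C_R\int_{t_0}^t(|\eps_t|+|\theta_t|)\dd s$ for $t\ge t_0$, so $z$ is absolutely continuous.
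\end{proof}

\section{Comments on the hypotheses}\label{com}

\subsection{Necessity of the compatibility condition}\label{nec}

Let $(u,\theta)$ be a solution satisfying \eqref{reg}. Then $u_{xt},\theta\in X_T$, so $\sigma=\nu u_{xt}+\Sigma$ is continuous in $\overline Q_T$. For $0<h<\ell$ take $w(x)=\big((1-(\ell-x)/h)^+\big)^2$ and subtract \eqref{e1} from \eqref{zero}. Since $|u_{tt}|_\infty\le C|u_{xtt}|_2$ and $|u_{xx}(t)-u^0_{xx}|_2\le C_u\,t$, we get
\[
|(\sigma^0-\gamma u^0_{xxx})(\ell)|\le C_u\big(h^{1/2}+h|u_{xtt}(t)|_2+t\,h^{-3/2}+|\sigma(t)-\sigma^0|_\infty\big)
\]
for a.\,e.\ $t$. Average over $t\in(0,h^2)$. The mean of $h|u_{xtt}(t)|_2$ is at most $\|u_{xtt}\|_{L^2(Q_{h^2})}$, so all four terms tend to $0$ with $h$. This proves \eqref{comp} and completes the proof of Theorem~\ref{t1}.\qed

\medskip
For instance, the data $u^0=u^1=0$, $\theta^0=1$ are admitted in \cite{km}, but they give $\sigma^0=-\beta$. If $\beta>0$, they have no solution of class \eqref{reg}.

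The condition does not show up in \cite{km} because the Galerkin basis $\sin(k\pi x/\ell)$ used there vanishes at $x=\ell$, which corresponds to a rod fixed at both ends. Our proof covers that problem too. If $w(\ell)=0$ is added to the definition of $H$, then the right-hand side of \eqref{zero} vanishes, and Section~\ref{exi} applies word for word without \eqref{comp}.

\subsection{The bounds on the density}

As printed, \cite[Hypothesis~2.2]{km} also asks that $\psi$ be integrable over all $(\theta,r,v)$. This leaves only $\psi=0$, a case included in Theorem~\ref{t1}. Indeed, its item (ii) then gives $\psi=0$ for $\theta\le0$, while (ix) with $K\to\infty$ shows that $\iint\psi$ does not depend on $\theta$. If integrability in $\theta$ is dropped, as in the example \cite[(2.7)]{km}, and items (i)--(xiii) are kept as printed, then existence can fail even under \eqref{comp}.

To see this, take $f=1$, $\alpha=-1/\kappa$, $e=-\kappa$, so that $A=0$ and $q=\eps$. Let $\psi=1+h(\theta)a(r)$ for $r<1$, $|v|<1$, and $\psi=0$ otherwise, where
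\[
|a|\le1,\qquad\int_0^1a\dd r=\int_0^1ra\dd r=0<\int_0^1r^2a\dd r ,
\]
and $h\in C_c^\infty(0,2)$ is small in $C^1$ with $h''(1)$ large. The integrals in the printed items (ix), (xi), (xii) vanish, and the other items hold with small $\delta$ and large $\Psi_0$. Let $u^0=x$, let $\theta^0\in W^{1,2}(0,\ell)\setminus C^1(0,\ell)$ be uniformly close to $1$, and choose $u^1$ so that \eqref{comp} holds.

For a solution of class \eqref{reg} we would have $S=h'(\theta)J$, where $J$ is continuous, $J_t$ is bounded, and $J(\cdot,0)=-\frac12\int_0^1r^2a\dd r$. By \eqref{e2}, the function $b\theta_t-\mu\theta_{xx}$ would be bounded, with a coefficient $b=C_V(\theta)+\theta h''(\theta)J$ that is continuous and negative for small $t$. After time reversal this is a uniformly parabolic equation with final value $\theta^0$. Interior $W^{2,1}_p$ regularity, valid for all $p<\infty$ \cite[Chapter~VII]{li}, would give $\theta^0\in C^1(0,\ell)$, a contradiction.

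\end{document}
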